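\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\sN}{\sigma\overline{\mathcal N}}
\newcommand{\HN}{\mathcal{HN}}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\GHN}{\mathcal{GHN}}
\newcommand{\GHM}{\mathcal{GHM}}
\newcommand{\GHI}{\mathcal{GHI}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

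\begin{document}
\title[Generic compact glasses]{Generic compact glasses: generically Haar-null sets\\ and closed sets of measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Polish group is \emph{generically Haar-null} if comeager many probability measures vanish on all its translates. We prove that an analytic subset of a locally compact Polish group is generically Haar-null if and only if it can be covered by countably many closed sets of Haar measure zero. A companion theorem needs no group structure: if the generic continuous map $f:2^\w\to X$ pulls back all members of a family of analytic sets to null sets, then the generic map pulls them back to subsets of null $F_\sigma$-sets. As a consequence, we classify the generic Haar ideals defined by $\sigma$-ideals with Borel base that are invariant under measure-preserving homeomorphisms of $2^\w$. We also show that in any Polish group, $A^{-1}A$ is comeager near the identity whenever an analytic set $A$ is not generically left Haar-null. This is sharp: the Steinhaus property fails for generically Haar-null sets, and for null-finite sets, in every non-discrete Abelian Polish group. These results answer ten problems of Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna.
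\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A locally compact Polish group carries three classical $\sigma$-ideals: the ideal $\M$ of meager sets, the ideal $\N$ of sets of Haar measure zero, and the ideal $\sN\subset\M\cap\N$ generated by closed sets of Haar measure zero. The last one is often denoted by $\mathcal E$, see \cite{BS}. The ideal $\N$ can be recognized without the Haar measure. Indeed, a Borel set belongs to $\N$ exactly when some probability measure vanishes on all its translates. Christensen \cite{Ch} took this condition as the definition of a \emph{Haar-null} set in a group that need not be locally compact. Darji \cite{D} later found its category counterpart, the notion of a \emph{Haar-meager} set. Both theories are surveyed in \cite{EN}.

A Haar-null set may have very few witness measures. Dodos \cite{D1}--\cite{D3} therefore studied \emph{generically Haar-null} sets, for which the witness measures form a comeager set. Let $\GHN$ be the $\sigma$-ideal generated by Borel sets with this property. Dodos showed that in a locally compact Abelian Polish group
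$$\sN\subset\GHN\subset\M\cap\N.$$
The position of $\GHN$ between these bounds was not known, even on the real line.

Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna \cite{BGJS} placed all these notions in one framework. They fix a family $\I$ of small subsets of a compact space $K$ and look at a set $A$ through ``compact glasses'', that is, continuous maps $f$ from $K$ to the group. The set is \emph{Haar-$\I$} if some $f$ pulls back all translates of $A$ into $\I$, and \emph{generically Haar-$\I$} if comeager many $f$ do so. Much of the generic theory was left open there. In particular, they asked whether both inclusions above are strict, whether generically Haar-null sets are Haar-meager, and whether $\GHN$ has the Steinhaus property.

Our main result identifies the ideal $\GHN$ (Theorem~\ref{t:main}): \emph{an analytic subset of a locally compact Polish group is generically Haar-null if and only if it belongs to $\sN$.} The group need not be Abelian. Thus Dodos' ideal extends $\sN$ to arbitrary Polish groups, in the same way as the ideals of Christensen and Darji extend $\N$ and $\M$.

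The main tool is developed in Section~\ref{s3}. It shows that if a closed set is locally large for sufficiently generic maps, then each of its dense $G_\delta$-subsets has positive measure for a single generic map. Its first consequence involves no group at all (Theorem~\ref{t:closed}): \emph{on families of analytic sets, generic glasses do not distinguish $\N$ from $\sN$.} In Section~\ref{s4} we combine the same tool with averaging over translations and obtain the main result.

In Section~\ref{s5} we compare generically Haar-$\I$ sets for different $\I$. Generically Haar-meager sets form the largest of these classes, and generically null-finite sets are the same as generically Haar-finite ones. We also classify the classes that come from $\sigma$-ideals with Borel base invariant under measure-preserving homeomorphisms of the Cantor cube.

Sections~\ref{s6} and~\ref{s7} concern Steinhaus properties. Laczkovich \cite{La} showed in the locally compact Abelian setting that the difference set of an analytic set outside $\sN$ is comeager near zero. For an analytic set $A$ in an arbitrary Polish group that is not generically left Haar-null, Dodos \cite{D3} showed that $A^{-1}A$ is not meager. We obtain Laczkovich's conclusion under Dodos' hypothesis, and show that in no non-discrete Abelian Polish group can it be improved to the Steinhaus property. In Section~\ref{s8} we fill in the six open entries of the tables in \cite[\S21]{BGJS} and list the problems that are answered. Numbers of statements in \cite{BGJS} refer to its arXiv version.

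\section{Preliminaries}

Throughout the paper, $X$ is a nonempty Polish space without isolated points and $\rho\le1$ is a complete metric on $X$. In particular, \emph{all Polish groups are non-discrete}. They are not assumed to be Abelian unless this is stated. The neutral element is denoted by $\theta$. By $P(X)$ and $\K(X)$ we denote the Polish spaces of Borel probability measures on $X$ and of nonempty compact subsets of $X$. A property holds for the \emph{generic} point of a Polish space if it holds on a comeager set.

The letter $K$ stands for a nonempty zero-dimensional compact metrizable space, unless it denotes an element of $\K(X)$. The space $\C(K,X)$ of continuous maps carries the sup-metric, and we put $\C:=\C(2^\w,X)$. Let $\lambda$ be the standard product measure on $2^\w$, and let $[u]$ be the cylinder determined by $u\in2^{<\w}$. The sets
$$\langle V_u\rangle_{u\in2^l}:=\{f\in\C:\forall u\in2^l\;\;f([u])\subset V_u\},$$
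where $l\in\w$ and the sets $V_u\subset X$ are open and nonempty, form a base of $\C$. We call them \emph{basic}. For $f\in\C$ and $u\in2^{<\w}$ define $f_u\in\C$ by $f_u(t):=f(u\hat{\;}t)$. For every $l$, the map $f\mapsto(f_u)_{u\in2^l}$ is a homeomorphism of $\C$ onto $\C^{2^l}$.

The symbols $\M$, $\N$, $\sN$ are used both on $(2^\w,\lambda)$ and on locally compact groups. A \emph{semi-ideal} on $K$ is a nonempty family of subsets of $K$ closed under taking subsets. It is \emph{proper} if it does not contain $K$.

\begin{definition}
Let $\I$ be a semi-ideal on $K$. A family $\A$ of subsets of $X$ is \emph{generically $\I$-small} if the set
$$W_\I(\A):=\{f\in\C(K,X):\forall A\in\A\;\;f^{-1}(A)\in\I\}$$
is comeager. A subset $A$ of a Polish group $X$ is
\begin{itemize}
\item \emph{Haar-$\I$} if $W_\I(\{xAy:x,y\in X\})\ne\emptyset$;
\item \emph{generically Haar-$\I$} if $\{xAy:x,y\in X\}$ is generically $\I$-small;
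\item \emph{generically left Haar-$\I$} if $\{xA:x\in X\}$ is generically $\I$-small.
\end{itemize}
The subsets of Borel Haar-$\I$ sets form the family $\HI$, and the subsets of Borel generically Haar-$\I$ sets form the family $\GHI$.
\end{definition}

For Abelian groups these are the notions of \cite{BGJS}. When $\I$ consists of the null, meager, countable, finite, or at most one-point subsets of $2^\w$, we say \emph{Haar-null}, \emph{Haar-meager}, \emph{Haar-countable}, \emph{Haar-finite}, or \emph{Haar-$1$}, respectively. When $\I$ consists of the finite subsets of the convergent sequence $\w{+}1$, we say \emph{null-finite}, as in \cite{BJ}.

The facts in the rest of this section are known or standard. The first one is a form of the Mycielski--Kuratowski Theorem \cite[19.1]{K}.

\begin{lemma}\label{l:Myc}
Let $E\subset X^k$ be comeager. Then the generic $f\in\C(K,X)$ satisfies $(f(t_1),\dots,f(t_k))\in E$ for all pairwise distinct $t_1,\dots,t_k\in K$. In particular, the generic $f$ is injective.
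\end{lemma}

\begin{proof}
We may assume that $E$ is open and dense. For pairwise disjoint clopen sets $U_1,\dots,U_k\subset K$, the condition $\prod_if(U_i)\subset E$ is open. It is also dense. Indeed, among the maps that are constant on the cells of a sufficiently fine clopen partition, it amounts to finitely many dense open conditions on the vector of values. Finally, $K$ has only countably many clopen subsets.
\end{proof}

\begin{lemma}\label{l:open}
Let $r:Y\to Z$ be an open continuous surjection between Polish spaces.
\begin{enumerate}
\item[\textup{1)}] A set $B\subset Z$ is comeager if and only if $r^{-1}(B)$ is comeager.
\item[\textup{2)}] If $D\subset Y$ is open and dense, then $D\cap r^{-1}(z)$ is dense in $r^{-1}(z)$ for the generic $z\in Z$.
\end{enumerate}
For every nonempty closed $L\subset K$, the restriction map $\C(K,X)\to\C(L,X)$ is such a surjection.
\end{lemma}

\begin{proof}
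The first item is \cite[Lemma 2.1]{BGJS}. For the second, discard the nowhere dense sets $r(V)\setminus r(V\cap D)$, where $V$ runs over a countable base of $Y$.

Since $L$ is a retract of $K$, every $g\in\C(L,X)$ has an extension $\bar g\in\C(K,X)$. If $g$ is $\e$-close to $f|L$, then $\bar g$ is $\e$-close to $f$ on a clopen neighborhood $U$ of $L$. The map equal to $\bar g$ on $U$ and to $f$ elsewhere extends $g$ and is $\e$-close to $f$.
\end{proof}

The next lemma shows that our definition of a generically (left) Haar-null set agrees with that of Dodos. For translates in an Abelian group it is \cite[Theorem 16.9(1)]{BGJS}, and we borrow the map $\Sigma$ from there.

\begin{lemma}\label{l:meas}
A family $\A$ of analytic subsets of $X$ is generically $\N$-small if and only if the set $T:=\{\mu\in P(X):\forall A\in\A\;\;\mu(A)=0\}$ is comeager.
\end{lemma}

\begin{proof}
Consider the continuous map $\Sigma:\C^\w\to P(X)$, $(f_n)\mapsto\sum_n2^{-n-1}\lambda\circ f_n^{-1}$. Then $\Sigma^{-1}(T)=W^\w$, where $W:=W_\N(\A)$. Call a probability measure \emph{dyadic} if it has finite support and dyadic rational weights. Dyadic measures are dense in $P(X)$, and each of them is the image of $\lambda$ under a locally constant map. Hence $\Sigma$ has dense range.

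Every nonempty open subset of $\C^\w$ contains a set
$$\V=\{(f_n):\forall n<k\;\forall u\in2^l\;\;f_n([u])\subset V_{n,u}\}$$
with pairwise disjoint nonempty open sets $V_{n,u}$. The measures $\mu$ satisfying $\mu(V_{n,u})>2^{-n-1-l}$ for all $n,u$ form a nonempty open set. A dyadic measure in this set can be written as $\sum_{n,u}2^{-n-1-l}\mu_{n,u}+2^{-k}\mu'$, where $\mu'$ and $\mu_{n,u}$ are dyadic and $\mu_{n,u}(V_{n,u})=1$. So it belongs to $\Sigma(\V)$. Thus $\Sigma(\V)$ is somewhere dense, and consequently preimages of meager sets under $\Sigma$ are meager.

If $T$ is comeager, then so is $W^\w$, and so is $W$ by Lemma~\ref{l:open}(1). If $W$ is comeager, then $W^\w$ contains a dense $G_\delta$-set $G$. By the above, the analytic set $\Sigma(G)\subset T$ is non-meager in every nonempty open set. Hence it is comeager.
\end{proof}

Let $\mu$ be a Borel measure on a Polish space. We call a nonempty closed set \emph{$\mu$-positive} if all its nonempty relatively open subsets have positive measure.

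\begin{theorem}[Petruska \cite{Pe}, Solecki \cite{So}]\label{t:PS}
An analytic set cannot be covered by countably many closed $\mu$-null sets if and only if it contains a dense $G_\delta$-subset of a $\mu$-positive closed set.
\end{theorem}

The ``if'' part is the Baire Theorem. For the other part, Solecki's theorem provides a $G_\delta$-subset that cannot be so covered, and one removes all its relatively open subsets that can.

\section{Generic glasses and closed null sets}\label{s3}

In this section $X$ carries no group structure.

\begin{definition}
Let $\Gamma=(\Gamma_k)_{k\in\IN}$, where $\Gamma_k\subset\C^k$. A nonempty closed set $F\subset X$ is \emph{$\Gamma$-fat} if for any open sets $V_1,\dots,V_k$ meeting $F$ and any $\e>0$ there is $(g_1,\dots,g_k)\in\Gamma_k$ such that
\begin{equation}\label{e:fat}
g_i(2^\w)\subset V_i\quad\text{and}\quad\lambda(g_i^{-1}(F))>1-\e\qquad\text{for all }i\le k.
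\end{equation}
\end{definition}

Both main theorems rest on the following lemma. Note that $\Gamma$ does not depend on $F$.

\begin{lemma}\label{l:key}
For every comeager set $W\subset\C$ there is a sequence $\Gamma$ of comeager sets $\Gamma_k\subset\C^k$ with the following property. If $H$ is a dense $G_\delta$-subset of a $\Gamma$-fat set $F$, then $\lambda(g^{-1}(H))\ge\frac12$ for some $g\in W$.
\end{lemma}

\begin{proof}
Fix dense open sets $D_n\subset\C$ with $\bigcap_{n\in\w}D_n\subset W$. Let $\Gamma_k$ consist of the tuples $(g_1,\dots,g_k)$ such that, for all $n,l\in\w$ and all pairwise distinct $u_1,\dots,u_k\in2^l$, the set $D_n$ has dense intersection with the fiber
\begin{equation}\label{e:fiber}
\{g\in\C:\forall i\le k\;\;g_{u_i}=g_i\}.
\end{equation}
By Lemma~\ref{l:open}(2), the set $\Gamma_k$ is comeager.

Let $F$ be $\Gamma$-fat. Write $H=F\cap\bigcap_{n\in\w}O_n$, where each $O_n$ is open in $X$ and $O_n\cap F$ is dense in $F$. We shall construct basic sets $\V_n=\langle V^n_u\rangle_{u\in2^{l_n}}$ and nonempty sets $L_n\subset2^{l_n}$ such that, with $Z_n:=\bigcup_{u\in L_n}[u]$, the following conditions hold:
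\begin{enumerate}
\item[(a)] $V^n_u\cap F\ne\emptyset$ for all $u\in L_n$;
\item[(b)] $\overline{\V_{n+1}}\subset\V_n\cap D_n$, and all sets $V^{n+1}_u$ have diameter less than $2^{-n}$;
\item[(c)] $g(Z_n)\subset O_n$ for all $g\in\V_{n+1}$;
\item[(d)] $Z_{n+1}\subset Z_n$ and $\lambda(Z_{n+1})\ge(1-2^{-n-2})\lambda(Z_n)$.
\end{enumerate}

Put $l_0=0$, $V^0_\emptyset=X$ and $L_0=\{\emptyset\}$. Suppose that $\V_n$ and $L_n=\{u_1,\dots,u_k\}$ are given. By (a), each open set $V_i:=V^n_{u_i}\cap O_n$ meets $F$. Choose $(g_1,\dots,g_k)\in\Gamma_k$ satisfying \eqref{e:fat} for $\e=2^{-n-2}$. The open set
$$\V':=\{g\in\V_n:g(Z_n)\subset O_n\}$$
meets the fiber \eqref{e:fiber}. By the definition of $\Gamma_k$, this fiber contains a map $h\in\V'\cap D_n$. Let $\V_{n+1}$ be a basic neighborhood of $h$ such that $l_{n+1}\ge l_n$, all sets $V^{n+1}_u$ have diameter less than $2^{-n}$, and $\overline{\V_{n+1}}\subset\V'\cap D_n$. Put
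$$L_{n+1}:=\{u\in2^{l_{n+1}}:[u]\subset Z_n\text{ and }h([u])\cap F\ne\emptyset\}.$$
Conditions (a)--(c) are clear. Condition (d) holds because $Z_{n+1}\supset Z_n\cap h^{-1}(F)$ and $h_{u_i}=g_i$ for all $i\le k$.

By (b) and completeness, there is a map $g\in\bigcap_n\V_n\subset W$. By (d), the set $Z:=\bigcap_nZ_n$ has measure at least $\frac12$. Let $t\in Z$. Conditions (a) and (b) give $\rho(g(t),F)<2^{-n}$ for all $n$, so $g(t)\in F$. Condition (c) gives $g(t)\in\bigcap_nO_n$. Hence $Z\subset g^{-1}(H)$.
\end{proof}

\begin{theorem}\label{t:closed}
A family of analytic subsets of $X$ is generically $\N$-small if and only if it is generically $\sN$-small.
\end{theorem}

\begin{proof}
The ``if'' part follows from $\sN\subset\N$. Let $\A$ be a generically $\N$-small family of analytic sets, and let $\Gamma$ be given by Lemma~\ref{l:key} for $W:=W_\N(\A)$. By Lemmas~\ref{l:Myc} and~\ref{l:open}(1), the generic $f\in\C$ is injective and satisfies $(f_{u_1},\dots,f_{u_k})\in\Gamma_k$ for all $k,l$ and all pairwise distinct $u_1,\dots,u_k\in2^l$. We claim that every such $f$ belongs to $W_{\sN}(\A)$.

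Suppose that $f^{-1}(A)\notin\sN$ for some $A\in\A$. By Theorem~\ref{t:PS}, the set $f^{-1}(A)$ contains a dense $G_\delta$-subset $H_0$ of a $\lambda$-positive closed set $F_0$. Since $f$ is an embedding, $H:=f(H_0)\subset A$ is a dense $G_\delta$-subset of the compact set $F:=f(F_0)$.

Let us check that $F$ is $\Gamma$-fat. Take $\e>0$ and open sets $V_1,\dots,V_k$ meeting $F$. Each set $F_0\cap f^{-1}(V_i)$ has positive measure. By the Lebesgue Density Theorem for $2^\w$, we can choose pairwise distinct density points $t_i\in f^{-1}(V_i)$ of $F_0$. For sufficiently large $l$ the sequences $u_i:=t_i|l$ are pairwise distinct, $f([u_i])\subset V_i$, and $\lambda(F_0\cap[u_i])>(1-\e)\lambda([u_i])$. Then the tuple $(f_{u_1},\dots,f_{u_k})\in\Gamma_k$ satisfies \eqref{e:fat}.

Now Lemma~\ref{l:key} yields $g\in W_\N(\A)$ with $\lambda(g^{-1}(A))\ge\frac12$, which is impossible.
\end{proof}

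Since $\sN\subset\M$, we obtain an affirmative answer to \cite[Problem 16.20]{BGJS} for analytic sets, and hence for all members of $\GHN$.

\begin{corollary}\label{c:closed}
An analytic subset of a Polish group is generically (left) Haar-null if and only if it is generically (left) Haar-$\sN$. Consequently, in every Polish group
$$\GHN=\mathcal{GH}\sN\subset\GHM.$$
\end{corollary}

\section{Generically Haar-null sets in locally compact groups}\label{s4}

In a locally compact group, fat sets arise as random translates.

\begin{lemma}\label{l:random}
Let $X$ be a locally compact Polish group with a left Haar measure $m$, and let $F\subset X$ be an $m$-positive closed set. If $\Gamma$ is a sequence of dense sets $\Gamma_k\subset\C^k$, then $xF$ is $\Gamma$-fat for $m$-almost every $x\in X$.
\end{lemma}

\begin{proof}
We may assume that each $\Gamma_k$ is countable. In the definition of a fat set it is enough to consider rational $\e$ and sets $V_i$ from a countable base. So fix $V_1,\dots,V_k$ and $\e$. Let $B$ be the Borel set of all $x\in X$ such that $xF$ meets every $V_i$, but no tuple in $\Gamma_k$ satisfies \eqref{e:fat} with $xF$ in place of $F$. It suffices to show that $m(B)=0$.

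Assume that $m(B)>0$, and choose a point $x_0\in B$ all of whose neighborhoods meet $B$ in sets of positive measure. Since $F$ is $m$-positive, there are compact sets $E_i\subset F\cap x_0^{-1}V_i$ with $m(E_i)>0$. Put $\delta:=\e/k$. Left translations act continuously on $L^1(m)$, so $x_0$ has a compact neighborhood $U$ such that
$$m(x_0E_i\setminus xE_i)<\delta\cdot m(E_i)\quad\text{for all $x\in U$ and $i\le k$.}$$
Let $\nu$ be the normalized restriction of $m$ to $B\cap U$. For $y\in X$ put
$$\varphi_i(y):=\nu(\{x:y\notin xE_i\})=1-\frac{m(B\cap U\cap yE_i^{-1})}{m(B\cap U)}.$$
The function $\varphi_i$ is continuous, again by the continuity of translations in $L^1(m)$. By the Fubini Theorem,
$$\int_{x_0E_i}\varphi_i\,dm=\int m(x_0E_i\setminus xE_i)\,d\nu(x)<\delta\cdot m(x_0E_i).$$
Since $x_0E_i\subset V_i$, the open set $V_i':=\{y\in V_i:\varphi_i(y)<\delta\}$ is not empty.

By the density of $\Gamma_k$, there is $(g_1,\dots,g_k)\in\Gamma_k$ with $g_i(2^\w)\subset V_i'$ for all $i\le k$. Another application of the Fubini Theorem gives
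$$\int\sum_{i=1}^k\lambda(\{t:g_i(t)\notin xE_i\})\,d\nu(x)=\sum_{i=1}^k\int\varphi_i\circ g_i\,d\lambda<\e.$$
Hence there is $x\in B$ such that $\lambda(g_i^{-1}(xF))\ge\lambda(g_i^{-1}(xE_i))>1-\e$ for all $i\le k$. This contradicts the definition of $B$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{t:main}
For an analytic subset $A$ of a locally compact Polish group $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] $A$ can be covered by countably many closed sets of Haar measure zero;
\item[\textup{2)}] $A$ is generically Haar-null;
\item[\textup{3)}] $A$ is generically left Haar-null;
\item[\textup{4)}] there are a comeager set $T\subset P(X)$ and a set $S\subset X$ with $S\notin\N$ such that $\mu(xA)=0$ for all $\mu\in T$ and $x\in S$.
\end{enumerate}
In particular, $\GHN=\sN$.
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ This implication is essentially due to Dodos \cite{D1}, \cite{D2}, and we recall the argument. Let $F\subset X$ be a compact null set, let $L\subset X$ be compact, and let $\delta>0$. The function $(\mu,x,y)\mapsto\mu(xFy)$ is upper semicontinuous, so the set
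$$\{\mu\in P(X):\forall x,y\in L\;\;\mu(xFy)<\delta\}$$
is open. It is dense, as it contains all absolutely continuous measures. Since $X$ is $\sigma$-compact, the measures vanishing on all sets $xAy$ contain a countable intersection of such sets. It remains to apply Lemma~\ref{l:meas}.
\smallskip

The implication $(2)\Ra(3)$ is trivial, and $(3)\Ra(4)$ follows from Lemma~\ref{l:meas}.
\smallskip

$(4)\Ra(1)$ By Lemma~\ref{l:meas}, the set $W:=W_\N(\{xA:x\in S\})$ is comeager. Let $\Gamma$ be given by Lemma~\ref{l:key} for this set. Suppose that $A\notin\sN$. By Theorem~\ref{t:PS}, the set $A$ contains a dense $G_\delta$-subset $H$ of an $m$-positive closed set $F$. Since $S\notin\N$, Lemma~\ref{l:random} yields $x\in S$ such that $xF$ is $\Gamma$-fat. By Lemma~\ref{l:key}, some $g\in W$ satisfies $\lambda(g^{-1}(xA))\ge\lambda(g^{-1}(xH))\ge\frac12$. This contradicts the definition of $W$.
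\end{proof}

\begin{remark}\label{r:B}
Problem 16.17 of \cite{BGJS} asks whether $\sN\ne\GHN\ne\M\cap\N$ in all non-discrete locally compact groups. By Theorem~\ref{t:main}, the first inequality never holds. Problem 17.6 asks whether a certain dense $G_\delta$-subset $B$ of $\prod_k(G_k\setminus\{\theta\})$ is generically Haar-null in the product $\prod_kG_k$ of finite groups. By Theorems~\ref{t:main} and~\ref{t:PS}, this happens if and only if $\prod_k(1-|G_k|^{-1})=0$.
\end{remark}

Let $\sigma\overline{\HI}$ denote the $\sigma$-ideal generated by closed Haar-$\I$ sets. Dodos \cite{D1} proved that every non-locally compact Abelian Polish group contains a closed Haar-null set that is not generically Haar-null. Together with Theorem~\ref{t:main}, this gives the following characterization.

\begin{corollary}
An Abelian Polish group is locally compact if and only if $\GHN=\sigma\overline{\HN}$.
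\end{corollary}

\section{Comparing generically Haar-$\I$ sets for various semi-ideals $\I$}\label{s5}

By \cite[Proposition 15.15]{BGJS}, we have $\GHI\subset\M$ for every proper semi-ideal $\I$. The next theorem replaces $\M$ by the best possible bound.

\begin{theorem}\label{t:largest}
Let $\I$ be a proper semi-ideal on $K$. Every generically $\I$-small family $\A$ of analytic subsets of $X$ is generically $\M$-small. In particular, $\GHI\subset\GHM$ in every Polish group.
\end{theorem}

\begin{proof}
Let $D\subset\C(K,X)$ be open and dense. The set of pairs $(f,r)\in\C\times\C(K,2^\w)$ with $f\circ r\in D$ is open. It is also dense, because injective maps $r$ are dense and for each of them the map $f\mapsto f\circ r$ is open (Lemmas~\ref{l:Myc} and~\ref{l:open}). By the Kuratowski--Ulam Theorem \cite[8.41]{K}, the generic $f\in\C$ therefore satisfies $f\circ r\in W_\I(\A)$ for the generic $r$.

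Take such an $f$ and suppose that $f^{-1}(A)\notin\M$ for some $A\in\A$. Then $f^{-1}(A)$ is comeager in a cylinder $[u]$. By Lemma~\ref{l:Myc}, the generic element $r$ of the open set $\C(K,[u])\subset\C(K,2^\w)$ maps $K$ into $f^{-1}(A)$. So some map $f\circ r\in W_\I(\A)$ sends $K$ into $A$. This means that $K\in\I$, a contradiction.
\end{proof}

At the other end of the scale, convergent sequences are as good as Cantor sets. No definability assumption is needed here.

\begin{theorem}\label{t:finite}
A family $\A$ of subsets of $X$ is generically $[\w{+}1]^{<\w}$-small if and only if it is generically $[2^\w]^{<\w}$-small.
\end{theorem}

\begin{proof}
For the ``if'' part, restrict maps to a copy of $\w{+}1$ in $2^\w$ and apply Lemma~\ref{l:open}(1).

For the converse, fix dense open sets $D_n\subset\C(\w{+}1,X)$ such that $g^{-1}(A)$ is finite for all $g\in\bigcap_nD_n$ and $A\in\A$. For a finite set $J\subset\w$, consider the restriction map $\C(\w{+}1,X)\to X^{J\cup\{\w\}}$. Let $E_J$ be the set of points whose fibers have dense intersection with every $D_n$. It is comeager by Lemma~\ref{l:open}(2). By Lemma~\ref{l:Myc}, the generic $f\in\C$ satisfies $f\circ\tau\in E_J$ for every finite $J$ and every injective map $\tau:J\cup\{\w\}\to2^\w$.

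Take such an $f$ and suppose that $f^{-1}(A)$ is infinite for some $A\in\A$. Let $s$ be an accumulation point of $f^{-1}(A)$. We shall construct an increasing sequence of $n$-element sets $J_n\subset\w$, an injective map $\tau$ on $\{\w\}\cup\bigcup_nJ_n$, open sets $\V_n$ and maps $g_n\in\V_n$. They will satisfy $\tau(\w)=s$, $\tau(J_n)\subset f^{-1}(A)$, and $g_n=f\circ\tau$ on $J_n\cup\{\w\}$.

Let $J_0=\emptyset$, let $\V_0$ be the whole space, and let $g_0$ be the constant map with value $f(s)$. Given the objects with index $n$, choose a large $j\in\w\setminus J_n$ and a point $\tau(j)\in f^{-1}(A)\setminus\tau(J_n\cup\{\w\})$ close to $s$. This can be done so that changing the value of $g_n$ at $j$ to $f(\tau(j))$ produces a map that is still in $\V_n$. Put $J_{n+1}:=J_n\cup\{j\}$. By the choice of $f$, some $g_{n+1}\in\V_n\cap D_n$ agrees with $f\circ\tau$ on $J_{n+1}\cup\{\w\}$. Let $\V_{n+1}$ be an open neighborhood of $g_{n+1}$ of diameter less than $2^{-n}$ whose closure lies in $\V_n\cap D_n$.

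The maps $g_n$ converge to some $g\in\bigcap_nD_n$. The set $g^{-1}(A)$ contains the infinite set $\bigcup_nJ_n$, a contradiction.
\end{proof}

\begin{corollary}\label{c:finite}
A subset of a Polish group is generically null-finite if and only if it is generically Haar-finite. Such a set is generically Haar-null and generically Haar-meager.
\end{corollary}

This answers \cite[Problem 16.2]{BGJS}.

Banakh, Ra\l owski and \.Zeberski \cite{BRZ} proved that exactly seven $\sigma$-ideals with Borel base on $2^\w$ are invariant under all $\lambda$-preserving homeomorphisms. They are $\{\emptyset\}$, $[2^\w]^{\le\w}$, $\sN$, $\M\cap\N$, $\N$, $\M$ and the power set of $2^\w$. Combining this with Corollary~\ref{c:closed} and Theorem~\ref{t:main}, we obtain the following classification. In its last sentence we also use the equality $\GHM=\M$ from \cite[Remark 16.16]{BGJS}.

\begin{corollary}
Let $\I$ be a proper $\sigma$-ideal with Borel base on $2^\w$ that contains an uncountable set and is invariant under $\lambda$-preserving homeomorphisms. Then either $\I=\M$, or $\GHI=\GHN$ in every Polish group. In a locally compact Abelian Polish group, $\GHI$ equals $\M$ in the first case and $\sN$ in the second.
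\end{corollary}

\section{A Steinhaus theorem for arbitrary Polish groups}\label{s6}

The following theorem strengthens Dodos' result \cite[Theorem A]{D3} that $A^{-1}A$ is not meager. In view of Theorem~\ref{t:main}, its locally compact Abelian case is exactly the theorem of Laczkovich mentioned in the Introduction.

\begin{theorem}\label{t:St}
If an analytic subset $A$ of a Polish group $X$ is not generically left Haar-null, then $A^{-1}A$ is comeager in some neighborhood of $\theta$.
\end{theorem}

\begin{proof}
Let $V$ be the largest open set in which $A^{-1}A$ is meager. Then $V=V^{-1}$, and the analytic set $A^{-1}A$ is comeager in $X\setminus\overline V$. So it suffices to show that if $\theta\in\overline V$, then $A$ is generically left Haar-null.

For every neighborhood $U$ of $\theta$ and every $k$ there are $z_1,\dots,z_k\in U\cap V$ with $z_j^{-1}z_i\in V$ for all $i\ne j$. Indeed, choose them one by one, taking $z_j\in U\cap V$ so close to $\theta$ that $z_j^{-1}z_i\in V$ for all $i<j$.

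For $n\in\IN$ let $G_n$ be the set of all $f\in\C$ for which there is $l\in\w$ such that
$$f([u\hat{\;}v])^{-1}f([u\hat{\;}v'])\subset V\quad\text{for all $u\in2^l$ and all distinct $v,v'\in2^n$.}$$
The set $G_n$ is open. It is also dense. Indeed, a map with constant values $x_u$ on the cylinders $[u]$, $u\in2^l$, is approximated by the map with values $x_uz_v$ on the cylinders $[u\hat{\;}v]$, where the points $z_v$, $v\in2^n$, are chosen as above.

The map $(x,y)\mapsto x^{-1}y$ is open and the set $V\cap A^{-1}A$ is meager. By Lemma~\ref{l:Myc}, the generic $f\in\C$ belongs to $\bigcap_nG_n$ and satisfies $f(s)^{-1}f(t)\notin V\cap A^{-1}A$ for all $s\ne t$. Take such an $f$, a point $x\in X$ and a number $n$, and let $l$ witness that $f\in G_n$. If $s,t\in f^{-1}(xA)$, then $f(s)^{-1}f(t)\in A^{-1}A$. Hence for each $u\in2^l$ the set $f^{-1}(xA)$ meets at most one of the cylinders $[u\hat{\;}v]$, $v\in2^n$. So $\lambda(f^{-1}(xA))\le2^{-n}$ for every $n$.
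\end{proof}

\section{Failure of the Steinhaus property}\label{s7}

In this section $X$ is an Abelian Polish group, written additively, and the metric $\rho$ is invariant. A family of subsets of $X$ has the \emph{Steinhaus property} if $A-A$ is a neighborhood of $\theta$ for every Borel set $A$ outside the family. It has the \emph{weak Steinhaus property} if $A-A$ is non-meager for every such $A$.

For a copy $C\subset X$ of the Cantor cube put $D_C:=(C-C)\setminus\{\theta\}$. If $(A-A)\cap D_C=\emptyset$, then $A$ is Haar-$1$ and $A-A$ is not a neighborhood of $\theta$.

\begin{lemma}\label{l:holes}
Let $\mu$ be a probability measure on a compact metrizable space $Z$, and let $f:Z\to X$ be continuous. Let $D\subset X\setminus\{\theta\}$ be a $\sigma$-compact set such that $\mu(f^{-1}(x+D))=0$ for all $x\in X$. Then there is a $\mu$-positive closed set $F\subset Z$ in which
$$H:=\{t\in F:(f(t)+D)\cap f(F)=\emptyset\}$$
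is a dense $G_\delta$-set.
\end{lemma}

\begin{proof}
Write $D=\bigcup_nD_n$ with compact sets $D_n$. Let $(V_k,n_k)_{k\in\w}$ enumerate all pairs consisting of a member of a countable base of $Z$ and a natural number. We construct closed sets $Z=F_0\supset F_1\supset\cdots$ and numbers $c_k>0$, starting with $c_{-1}:=1$.

If $\mu(F_k\cap V_k)=0$, put $F_{k+1}:=F_k\setminus V_k$ and $c_k:=1$. Otherwise choose a point $t\in V_k$ all of whose neighborhoods meet $F_k$ in sets of positive measure. For $\delta>0$ consider the open sets
$$U_k:=\{s\in V_k:\rho(f(s),f(t))<\delta\},\qquad G_k:=\{s\in Z:\rho(f(s),f(t)+D_{n_k})<\delta\}.$$
As $\delta\to0$, the sets $G_k$ decrease to the null set $f^{-1}(f(t)+D_{n_k})$. Since $\theta\notin D_{n_k}$, we can fix $\delta$ so that $U_k\cap G_k=\emptyset$ and $\mu(G_k)<2^{-k-2}\min_{-1\le j<k}c_j$. Put $F_{k+1}:=F_k\setminus G_k$ and $c_k:=\mu(F_k\cap U_k)$.

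Let $F:=\bigcap_kF_k$. Then $\mu(F)\ge\frac12$, and $\mu(F\cap U_k)\ge\frac12c_k$ for every step $k$ of the second kind. If $V_k$ meets $F$, then step $k$ was of the second kind. In that case $F\cap U_k$ is a subset of $F\cap V_k$ of positive measure, and $(f(s)+D_{n_k})\cap f(F)=\emptyset$ for every $s\in U_k$. Hence $F$ is $\mu$-positive, and for each $n$ the relatively open set $\{s\in F:(f(s)+D_n)\cap f(F)=\emptyset\}$ is dense in $F$.
\end{proof}

\begin{lemma}\label{l:univ}
Suppose that $X$ is not locally compact, and let $C\subset X$ be a copy of the Cantor cube. There is a Borel set $A_C$ with $(A_C-A_C)\cap D_C=\emptyset$ that contains a translate of the set $K^*:=\{x\in K:(x+D_C)\cap K=\emptyset\}$ for every $K\in\K(X)$.
\end{lemma}

\begin{proof}
By a result of Elekes and Vidny\'anszky \cite[Proposition 3.5]{EV} (see also \cite[Lemma 13.7]{BGJS}), there is a Borel map $t:\K(X)\to X$ such that the sets $K-C+t(K)$, $K\in\K(X)$, are pairwise disjoint. The Borel map $(K,x)\mapsto x+t(K)$ is injective on the $G_\delta$-set $\{(K,x):x\in K^*\}$. So the image $A_C$ of this set is Borel by \cite[15.2]{K}.

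Suppose that $x+t(K)-(x'+t(K'))=c-c'$, where $x\in K^*$, $x'\in(K')^*$, and $c,c'\in C$ are distinct. Then $x-c+t(K)=x'-c'+t(K')$, so $K=K'$. Hence $x\in(x'+D_C)\cap K$, contrary to $x'\in K^*$.
\end{proof}

\begin{theorem}\label{t:noSt}
Every Abelian Polish group $X$ contains a Borel Haar-$1$ set $A$ such that $A-A$ is not a neighborhood of $\theta$ and $A$ is not generically Haar-null. If $X$ is not locally compact, then $A$ can be chosen not generically Haar-meager. Consequently, $\GHN$ never has the Steinhaus property, and $\GHM$ has it if and only if $X$ is locally compact.
\end{theorem}

\begin{proof}
First let $X$ be locally compact, and fix a comeager null set $N\subset X$. By Lemma~\ref{l:Myc}, there is a Cantor set $C$ with $D_C\subset N$. Apply Lemma~\ref{l:holes} to $D_C$ and to the inclusion map of a compact neighborhood of $\theta$, equipped with the normalized Haar measure. The resulting $G_\delta$-set $A:=H$ satisfies $(A-A)\cap D_C=\emptyset$. By Theorem~\ref{t:PS} we have $A\notin\sN$, so $A$ is not generically Haar-null by Theorem~\ref{t:main}. In this case $\GHM=\M$ has the Steinhaus property by the Piccard--Pettis Theorem \cite[9.9]{K}.

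Now let $X$ be non-locally compact. Take any Cantor set $C\subset X$ and put $A:=A_C$. The compact set $C-C$ is nowhere dense. By Lemma~\ref{l:Myc}, the range $K$ of the generic $f\in\C$ satisfies $K^*=K$, so it is contained in a translate of $A$. Thus $A$ is neither generically Haar-null nor generically Haar-meager.
\end{proof}

\begin{remark}\label{r:HE}
In a locally compact group the set $A$ belongs to $\mathcal H\sN$ and to $\M\cap\N$, but not to $\sN=\sigma\overline{\HN}$. This answers \cite[Problem 12.13]{BGJS} negatively and shows that $\GHN\ne\M\cap\N$. For one compact group, the failure of the Steinhaus property of $\sN$ was shown in \cite[Example 3.8]{BGJS}.
\end{remark}

By Corollary~\ref{c:closed}, the family $\mathcal{GH}\sN$ is the $\sigma$-ideal $\GHN$. Its non-generic version behaves quite differently.

\begin{example}\label{e:ideal}
In the group $X=\IZ^\w\times\IZ^\w$ the family $\mathcal H\sN$ is not an ideal. Hence, by \cite[Theorem 12.3]{BGJS}, the $\sigma$-ideal $\sN$ on $2^\w$ is not Fubini.
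\end{example}

\begin{proof}
Take Cantor sets $C_0\subset Y:=\IZ^\w\times\{\theta\}$ and $C_1\subset\{\theta\}\times\IZ^\w$. The sets $A_{C_0}$ and $A_{C_1}$ are nonempty, Borel and Haar-$1$. Given $f\in\C$, we shall find a translate of one of them whose preimage under $f$ is not in $\sN$. This is trivial if some fiber of $f$ has positive measure, so assume that all fibers are null.

If the preimage of some coset of $Y$ has positive measure, let $Z$ be this preimage and put $i=1$. Otherwise put $Z=2^\w$ and $i=0$. In both cases $Z\cap f^{-1}(x+D_{C_i})$ is null for all $x\in X$. Apply Lemma~\ref{l:holes} to $f|Z$, the set $D_{C_i}$ and the normalized restriction of $\lambda$ to $Z$. We obtain sets $H\subset F$ with $H\notin\sN$ and $f(H)\subset f(F)^*$. By Lemma~\ref{l:univ}, the set $f(H)$ lies in a translate of $A_{C_i}$.
\end{proof}

Next we turn to the family $\NF$ of null-finite sets. Here only countable sets have to be translated apart, and this can be done in every group.

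\begin{theorem}\label{t:NF}
Let $(z_n)_{n\in\w}$ be a sequence of non-zero elements of $X$ converging to $\theta$. There is a Borel set $A\subset X$ that is not null-finite and satisfies $z_n\notin A-A$ for all $n$. Hence $\NF$ never has the Steinhaus property.
\end{theorem}

\begin{proof}
Put $Z:=\{\pm z_n:n\in\w\}$ and consider the nonempty $G_\delta$-set
$$S:=\{(x_k)_{k\in\w}\in X^\w:\forall j,k\;\;x_j-x_k\notin Z\}.$$
Fix continuous maps $y_k:\w^\w\to X$ such that $p\mapsto(y_k(p))_{k\in\w}$ maps $\w^\w$ onto $S$. We claim that there is a continuous map $t:\w^\w\to X$ such that
\begin{equation}\label{e:apart}
t(p)+y_j(p)\ne t(p')+y_k(p')+z\quad\text{for all $p\ne p'$, $j,k\in\w$ and $z\in Z\cup\{\theta\}$.}
\end{equation}

The continuous maps $\w^\w\to X$ form a complete space under the sup-metric. Fix $j,k,z$ and two disjoint basic clopen sets $B,B'\subset\w^\w$. Let $G$ be the set of all $t$ for which the sets $(t+y_j)(B)$ and $(t+y_k+z)(B')$ lie at a positive distance from each other. The set $G$ is open, and by the Baire Theorem it suffices to show that it is dense.

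Given $t$ and $\e>0$, take a maximal set $N\subset X$ whose distinct points are at distance at least $\e$, and a point $w$ with $0<\rho(w,\theta)<\e/2$. The open $\e$-balls centered in $N$ cover $X$, and so do those centered in $N+w$. Also, the distance between $N$ and $N+w$ is at least $\rho(w,\theta)$. Every open cover of $\w^\w$ is refined by a clopen partition. So there are locally constant maps $u:B\to N$ and $u':B'\to N+w$ that are $\e$-close to $t+y_j$ and $t+y_k+z$, respectively. The map equal to $u-y_j$ on $B$, to $u'-y_k-z$ on $B'$, and to $t$ elsewhere belongs to $G$ and is $\e$-close to $t$. This proves the claim.

Put $A:=\bigcup_k(t+y_k)(\w^\w)$. By \eqref{e:apart}, each map $t+y_k$ is injective, so $A$ is Borel. By \eqref{e:apart} and the definition of $S$, we have $(A-A)\cap Z=\emptyset$. Moreover, $A$ contains a translate of every sequence from $S$.

To see that $A$ is not null-finite, it remains to check that every sequence $x_k\to\theta$ has a subsequence in $S$. If $x_k=\theta$ infinitely often, take a constant subsequence. Otherwise we may assume that all $x_k$ are non-zero. For a fixed $j$, the points $x_j-x_k$ differ from $x_j$ and converge to $x_j$, which is not an accumulation point of $Z$. So $x_j-x_k\notin Z$ for all large $k$, and the subsequence can be chosen by induction.
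\end{proof}

Our last example answers \cite[Problem 15.12]{BGJS}. It adapts the tree construction of \cite[Example 8.1]{BGJS} (see also \cite{BKR}) to a compact group. The way of translating a Cantor set into a product is that of \cite{ES} and \cite[Example 17.2]{BGJS}.

\begin{example}\label{e:weak}
Some compact Abelian Polish group contains a $G_\delta$-set $A$ with meager difference set $A-A$ that cannot be covered by countably many closed sets each of which is Haar-countable or null-finite. Hence $\sigma\overline{\HI}$ and $\sigma\overline{\GHI}$ fail the weak Steinhaus property in this group whenever $\I\subset[2^\w]^{\le\w}$ or $\I\subset[\w{+}1]^{<\w}$.
\end{example}

\begin{proof}
For each $n\in\w$ choose a non-trivial finite Abelian group $G_n$ and pairwise disjoint sets $T_{n,0},\dots,T_{n,n}\subset G_n$, each containing a translate of every subset of $G_n$ with at most $k:=2^n$ elements. A random coloring of a large group $G_n$ with $n+1$ colors provides such sets. Indeed, a $k$-element set has at least $|G_n|/k^2$ pairwise disjoint translates. So the probability of failure is at most $(n+1)|G_n|^k(1-(n+1)^{-k})^{|G_n|/k^2}$, which tends to zero as $|G_n|\to\infty$.

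Let $X:=\prod_nG_n$. Fix an injective map $c$ from the set of finite initial segments of points of $X$ to $\w$, with $c(\emptyset)=0$. Let $F$ be the set of all $a\in X$ for which there is a non-decreasing sequence $(l_n)_{n\in\w}$ such that
$$l_n\le n,\qquad c(a|l_n)\le n\qquad\text{and}\qquad a(n)\in T_{n,c(a|l_n)}\qquad\text{for all }n\in\w.$$
The number $l_n=l_n(a)$ is determined by $a(n)$. Hence $F$ is closed and
$$A:=\{a\in F:l_n(a)\to\infty\}$$
is a $G_\delta$-set. The set $F$ contains $\prod_nT_{n,0}$, so it is not empty. For every $a\in F$ and $n\in\w$, it also contains the \emph{box}
$$B:=\{a|(n{+}1)\}\times\prod_{j>n}T_{j,c(a|l_n(a))}.$$
Take a point of $B$ and move all its coordinates $j>\max\{n,c(a|n)\}$ into $T_{j,c(a|n)}$. We obtain a point $b\in F$ with $b|(n{+}1)=a|(n{+}1)$ and $\sup_jl_j(b)=n$. By the Baire Theorem, $A$ is dense in $F$.

If $a,b\in A$ are distinct, then $a|l_n(a)\ne b|l_n(b)$ for all large $n$, and hence $a(n)\ne b(n)$ for all large $n$. So $A-A$ is meager.

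If countably many closed sets cover $A$, then one of them contains a nonempty relatively open subset of $F$, and hence a box $B$ as above. It remains to show that $B$ is neither Haar-countable nor null-finite. The box $B$ contains a translate of every set whose $j$-th projection has at most $2^{\max\{0,j-n\}}$ points for each $j$. Given $f\in\C(2^\w,X)$, choose a Cantor scheme of cylinders $(U_s)_{s\in2^{<\w}}$ such that the coordinates $j\le n+|s|$ of $f$ are constant on $U_s$. The image of the resulting Cantor set is a set of this kind. Given $f\in\C(\w{+}1,X)$, choose numbers $k_0<k_1<\cdots$ such that $f(k_i)$ agrees with $f(\w)$ in the coordinates $j\le n+i$. Then $\{f(k_i):i\in\w\}$ is again a set of this kind.
\end{proof}

\section{Steinhaus properties: the remaining cases}\label{s8}

The two tables in \cite[\S21]{BGJS} have six open entries. They are settled in Table~\ref{tab}. The answers in the first three rows hold in every non-discrete Abelian Polish group of the given type. In the last row, ``No'' means that the property fails for some group and some $\I$, as in \cite{BGJS}.

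\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Semi-ideal&Property&locally compact&non-locally compact\\
\hline
$\GHN$&Steinhaus&No [\ref{t:noSt}]&No [\ref{t:noSt}]\\
$\GHM$&Steinhaus&Yes (known)&No [\ref{t:noSt}]\\
$\NF$&Steinhaus&No [\ref{t:NF}]&No [\ref{t:NF}]\\
$\sigma\overline{\HI}$, $\sigma\overline{\GHI}$&weak Steinhaus&No [\ref{e:weak}]&No (known)\\
\hline
\end{tabular}
\vskip5pt
\caption{Steinhaus properties in Abelian Polish groups}\label{tab}
\end{table}

The table answers Problems 10.8, 15.12 and 16.19 of \cite{BGJS}. Problems 12.11 and 12.14 are answered in Example~\ref{e:ideal}, Problem 12.13 in Remark~\ref{r:HE}, Problem 16.2 in Corollary~\ref{c:finite}, Problems 16.17 and 17.6 in Remark~\ref{r:B}, and Problem 16.20 (for analytic sets) in Corollary~\ref{c:closed}. Example~\ref{e:ideal} relies on the failure of local compactness, so the following variant of Problem 12.14 remains open.

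\begin{problem}
Is $\mathcal H\sN$ an ideal on the real line?
\end{problem}

\end{document}
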